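\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\calh}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{The critical exponent of a chordal graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillot, Khare, and Rajaratnam determined which entrywise powers, and
which of their odd and even extensions, preserve positive
semidefiniteness for matrices with zeros prescribed by a chordal graph.
Their proof builds on the classification for complete graphs and on a
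second classification, that of the Loewner super-additive powers. We give
a short proof that assumes neither. The powers above the critical
exponent are handled by one chain of matrix inequalities, and those below
it by one application of the Cauchy--Schwarz inequality. The only result
on entrywise maps that we quote is the Schur product theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\N=\{1,2,\dots\}$. For $I\subset\R$, let $\bp_n(I)$ consist of the
real symmetric positive semidefinite $n\times n$ matrices whose entries
lie in $I$, and set $\bp_n:=\bp_n(\R)$. The notation $A\geq B$ means
$A-B\in\bp_n$. The \emph{Schur product theorem} \cite{Schur} states that
$\bp_n$ is closed under the entrywise product $A\circ B:=(a_{ij}b_{ij})$,
and hence under entrywise powers with exponent in $\N$. For other
exponents the dimension matters. FitzGerald and Horn \cite{FH} showed
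that, for $n\geq2$ and $\alpha>0$, the map
$A\mapsto A^{\circ\alpha}:=(a_{ij}^\alpha)$ sends $\bp_n([0,\infty))$ into
$\bp_n$ exactly when $\alpha\in\N\cup[n-2,\infty)$.

Guillot, Khare, and Rajaratnam \cite{GKR16,GKR17} asked how this threshold
changes when some entries are required to vanish. For a finite simple
graph $G=(V,E)$ with $V=\{1,\dots,n\}$, put
\[
\bp_G(I):=\{A\in\bp_n(I): a_{ij}=0 \text{ whenever } i\neq j
\text{ and } \{i,j\}\notin E\},\qquad \bp_G:=\bp_G(\R).
\]
To allow negative entries, one uses the odd and even \emph{power
functions} of exponent $\alpha\in\R$,
\[
\psi_\alpha(x):=\sgn(x)|x|^\alpha,\qquad \phi_\alpha(x):=|x|^\alpha
\qquad(x\neq0),\qquad \psi_\alpha(0)=\phi_\alpha(0):=0.
\]
A function $f$ acts on matrices and vectors entry by entry:
$f[A]:=(f(a_{ij}))$. For a matrix with nonnegative entries,
$A^{\circ\alpha}$ means $\psi_\alpha[A]=\phi_\alpha[A]$.

\begin{definition}
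The sets of powers preserving positivity for $G$ are
\begin{align*}
\calh_G&:=\{\alpha\in\R: A^{\circ\alpha}\in\bp_G
   \text{ for all }A\in\bp_G([0,\infty))\},\\
\calh_G^\psi&:=\{\alpha\in\R: \psi_\alpha[A]\in\bp_G
   \text{ for all }A\in\bp_G\},\\
\calh_G^\phi&:=\{\alpha\in\R: \phi_\alpha[A]\in\bp_G
   \text{ for all }A\in\bp_G\}.
\end{align*}
The \emph{critical exponents} $CE_H(G)$, $CE_H^\psi(G)$, $CE_H^\phi(G)$
are the least numbers $\beta$ for which the corresponding set contains
$[\beta,\infty)$.
\end{definition}

For complete graphs, these sets were found in the combined work of
FitzGerald--Horn \cite{FH}, Bhatia--Elsner \cite{BE}, Hiai \cite{Hiai},
and Guillot--Khare--Rajaratnam \cite{GKR15}. The theorem that we reprove
covers every \emph{chordal} graph, that is, every graph with no induced
cycle on four or more vertices. Let $K_r^{(1)}$ be the graph obtained by
deleting one edge from $K_r$. Subgraphs need not be induced.

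\begin{theorem}[Main result; Guillot--Khare--Rajaratnam
\cite{GKR16,GKR17}]\label{Tmain}
Suppose $G$ is chordal and has an edge, and let $r\geq2$ be maximal such
that $G$ contains $K_r^{(1)}$ as a subgraph. Then
\[
\calh_G=\N\cup[r-2,\infty),\qquad
\calh_G^\psi=(-1+2\N)\cup[r-2,\infty),\qquad
\calh_G^\phi=2\N\cup[r-2,\infty).
\]
Consequently, all three critical exponents of $G$ equal $r-2$.
\end{theorem}

\begin{remark}
The statement in \cite{GKR17} asks for two vertices instead of an edge.
If $G$ has at least two vertices and no edge, then $r=2$, the matrices in
$\bp_G$ are diagonal, and all three sets equal $\R$. In this trivial case
the formulas therefore hold only after restricting to $\alpha\geq0$.
\end{remark}

The proof in \cite{GKR16,GKR17}, which is the only one we know of, starts
from two earlier classifications. The first is the case of complete
graphs. There the excluded exponents are treated in separate cases:
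non-integers by the matrices $(1+\epsilon ij)$, and integers of the wrong
parity by the spectra of cosine matrices and Descartes' rule of signs
\cite{BE,GKR15}; see also \cite{Jain}. The second is the classification
\cite[Theorem 5.1]{GKR15} of the powers satisfying
$f[A+B]\geq f[A]+f[B]$, both on $\bp_n$ and on its rank one matrices.
These are combined by a gluing theorem for clique separators, a partial
converse to it, and an induction along a perfect ordering of the maximal
cliques.

We replace this with two direct arguments, each of which treats the three
kinds of powers together and includes the complete graphs.
\begin{enumerate}
\item For $\alpha\geq r-2$, we split $A$ into pieces supported on the
maximal cliques and factor $f(x)=x\,g(x)$. Distinct maximal cliques share
at most $r-2$ vertices, which is exactly what is needed to compare $g[A]$
with $g$ of a single piece. This gives the chain \eqref{Echain}, with no
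use of super-additivity and no ordering of the cliques.
\item For $\alpha<r-2$, the inequality \eqref{Ekey} forces a power that
preserves positivity to coincide with one of its interpolating
polynomials. This excludes the non-integers and the integers of the wrong
parity at the same time.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{Lmono} and its proof are the
induction of FitzGerald and Horn \cite{FH}, extended to signed powers by
Hiai \cite{Hiai}. Lemma \ref{Lcliques} is due to Griewank--Toint
\cite{GT} and Agler--Helton--McCullough--Rodman \cite{AHMR}, and rests on
a theorem of Dirac \cite{Dirac}. We include the known short proofs of all
of these, so that the whole argument is on the page. The closest
precedent for (1) is due to Bouthat and Guillot
\cite[Lemma 2.1 and Corollary 2.2]{BG}. They combine
$A^{\circ\alpha}=A\circ A^{\circ(\alpha-1)}$ with positive semidefinite
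completion to bound $CE_H(G)$ by the treewidth. For a chordal graph that
bound is $r-2$ or $r-1$, and it is the comparison \eqref{Elocal} below
that gives $r-2$ in all cases. The test matrix in (2) is a special case
of the matrix $W(\mathbf u,\mathbf v,\mathbf u\mathbf u^T+\mathbf
v\mathbf v^T)$ of \cite{GKR16,GKR17}, and the device of cancelling the
first terms of a binomial series goes back to \cite{FH}. Our contribution
is the way these tools are combined in (1) and (2).

\section{Proof of the main result}\label{Sproof}

The \emph{support} $\supp X$ of a symmetric matrix $X$ is the set of
indices of its nonzero rows. For $S\subset V$, let $X|_S$ be the matrix
obtained from $X$ by setting all entries outside $S\times S$ to zero. If
$X\geq0$, then $X|_S\geq0$. Since $Y\circ M=Y\circ M|_S$ when
$\supp Y\subset S$, the Schur product theorem has the following local
form:
\begin{equation}\label{Eschur}
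Y\geq0,\quad \supp Y\subset S,\quad M|_S\geq N|_S
\qquad\Longrightarrow\qquad Y\circ M\geq Y\circ N.
\end{equation}

We also use one step of Gaussian elimination. Given $X\in\bp_n$ and an
index $v$, let $z$ be the $v$th column of $X$ divided by $\sqrt{x_{vv}}$.
(If $x_{vv}=0$, that column vanishes and we take $z=0$.) Then
\begin{equation}\label{Epivot}
X=zz^T+X',\qquad X'\geq0,\qquad \supp X'\subset(\supp X)\setminus\{v\}.
\end{equation}
Here $X'\geq0$ is the Cauchy--Schwarz inequality
$(y^TXe_v)^2\leq x_{vv}\,y^TXy$.

Throughout, $f$ is one of $\psi_\alpha,\phi_\alpha$, and $g$ is the power
function of exponent $\alpha-1$ and the opposite parity. Thus
\[
f(xy)=f(x)f(y),\qquad f(x)=x\,g(x)\qquad(x,y\in\R),
\]
and $f'=\alpha g$ away from $0$. As power functions vanish at $0$, they
preserve zero patterns and commute with $X\mapsto X|_S$.

\begin{lemma}[\cite{FH,Hiai}]\label{Lmono}
Let $k\geq0$ be an integer, let $f$ be a power function of exponent
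$\alpha\geq k-1$, and let $X,Y\in\bp_n$.
\begin{enumerate}
\item[(a)] If $|\supp Y|\leq k$, then $f[X+Y]\geq f[X]$.
\item[(b)] If $|\supp X|\leq k+1$, then $f[X]\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $k$, (a) implies (b). Indeed, if $X\neq0$, apply \eqref{Epivot}
with $v\in\supp X$. Then $|\supp X'|\leq k$, so
$f[X]\geq f[zz^T]=f[z]f[z]^T\geq0$.

We prove (a) by induction on $k$. It is trivial for $k=0$, and for $k=1$
it says that $f$ is nondecreasing on $[0,\infty)$. If $k\geq2$, then
$\alpha\geq1$, so $f$ is an indefinite integral of $\alpha g$ on $\R$ and
\[
f[X+Y]-f[X]=\alpha\int_0^1Y\circ g[X+tY]\,dt.
\]
Put $S=\supp Y$. Part (b) for $k-1$, applied to $g$, gives
$g[X+tY]|_S\geq0$. So the integrand is positive semidefinite by
\eqref{Eschur}.
\end{proof}

The next lemma is the only place where chordality enters. A
\emph{clique} is a set of pairwise adjacent vertices.

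\begin{lemma}[\cite{GT,AHMR}]\label{Lcliques}
Let $G$ be chordal, with maximal cliques $C_1,\dots,C_\ell$. Every
$A\in\bp_G$ can be written as $A=X_1+\dots+X_\ell$ with $X_i\geq0$ and
$\supp X_i\subset C_i$.
\end{lemma}

\begin{proof}
We first recall why every nonempty chordal graph has a \emph{simplicial}
vertex, one whose neighbors form a clique \cite{Dirac}. This is clear if
$G$ is complete. Otherwise, choose a maximal nonempty connected set
$U\subset V$ such that the set $W$ of vertices outside $U$ with no
neighbor in $U$ is nonempty. Put $S=V\setminus(U\cup W)$. Each $s\in S$
is adjacent to all of $W$, or else $s$ could be added to $U$. Moreover,
$S$ is a clique: if $s,s'\in S$ were nonadjacent, a shortest path between
them with interior in $U$, together with a vertex of $W$, would be an
induced cycle of length at least four. By induction on $|V|$, the graph
induced on $W$ has a simplicial vertex. Its neighbors outside $W$ form
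the set $S$, so it is simplicial in $G$ as well.

Now apply \eqref{Epivot} to $A$ at a simplicial vertex $v$. The matrix
$zz^T$ is supported on the clique formed by $v$ and its neighbors. Hence
$A'=A-zz^T$ still vanishes at the non-edges of $G$, and its $v$th row is
zero. By induction, applied to the chordal graph $G-v$, the matrix $A$ is
a sum of positive semidefinite matrices supported on cliques. Assign each
summand to a maximal clique containing its support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Set $m:=r-2$, and let $I$ be $[0,\infty)$ or $\R$. The three formulas
together say that $f[A]\geq0$ for all $A\in\bp_G(I)$ if and only if
either $\alpha\geq m$, or $f$ agrees on $I$ with $x^k$ for some
$k\in\N$. These monomials preserve positivity by the Schur product
theorem, so two things remain to be shown.

\medskip
\noindent\emph{Step 1: if $\alpha\geq m$, then $f[A]\geq0$ for all
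$A\in\bp_G$.}
The maximal cliques of $G$ satisfy
\begin{equation}\label{Esizes}
|C_i|\leq m+2,\qquad |C_i\cap C_j|\leq m\quad(i\neq j).
\end{equation}
The first bound holds because $K_s$ contains $K_s^{(1)}$. For the second,
adjoin to $C_i\cap C_j$ a vertex of $C_i\setminus C_j$ and a vertex of
$C_j\setminus C_i$; the resulting set spans a graph with at most one edge
missing.

Write $A=\sum_iX_i$ as in Lemma \ref{Lcliques}. The matrix $A|_{C_i}$ is
obtained from $X_i$ by adding the matrices $X_j|_{C_i}$ for $j\neq i$.
Each of these is positive semidefinite and has at most $m$ nonzero rows,
by \eqref{Esizes}. The exponent of $g$ is at least $m-1$, so adding them
one at a time and using Lemma \ref{Lmono}(a) with $k=m$ yields
\begin{equation}\label{Elocal}
g[A]|_{C_i}\geq g[X_i].
\end{equation}
By \eqref{Eschur} and \eqref{Elocal},
\begin{equation}\label{Echain}
f[A]=A\circ g[A]=\sum_iX_i\circ g[A]\ \geq\ \sum_iX_i\circ g[X_i]
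=\sum_if[X_i]\ \geq\ 0,
\end{equation}
where the last inequality is Lemma \ref{Lmono}(b) with $k=m+1$.

\medskip
\noindent\emph{Step 2: if $\alpha<m$ and $f[A]\geq0$ for all
$A\in\bp_G(I)$, then $f$ agrees on $I$ with $x^k$ for some $k\in\N$.}
Placing $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ on an
edge of $G$, with zeros elsewhere, shows that $2^\alpha\geq1$. So
$\alpha\geq0$ and $m\geq1$. Let $p$ be the polynomial of degree less than
$m$ that agrees with $f$ at $0,1,\dots,m-1$. We claim that $f=p$ on $I$.

Fix $t\in I$ and put $(t_0,\dots,t_m):=(0,1,\dots,m-1,t)$. By Lagrange
interpolation, there are real numbers $c_0,\dots,c_m$ with $c_m=1$ such
that
\begin{equation}\label{Elagrange}
\sum_{j=0}^mc_j\,q(t_j)=0\qquad
\text{for every polynomial $q$ of degree less than $m$.}
\end{equation}
Taking $q=p$, we see that $\sum_jc_jf(t_j)=f(t)-p(t)$.

Label the vertices of a copy of $K_{m+2}^{(1)}$ in $G$ by
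$0,1,\dots,m,*$, so that the deleted edge is $\{0,*\}$. For $h>0$, attach
the vector $(1,ht_j)\in\R^2$ to the vertex $j$, the vector $(0,1)$ to
$*$, and the zero vector to every other vertex. Let $A$ be the Gram
matrix of these vectors, so that
\[
a_{ij}=1+h^2t_it_j,\qquad a_{j*}=ht_j,\qquad a_{**}=1
\qquad(0\leq i,j\leq m).
\]
Since $a_{0*}=0$, we have $A\in\bp_G(I)$, and therefore $f[A]\geq0$.
Apply the Cauchy--Schwarz inequality for the form $f[A]$ to the vectors
$\sum_jc_je_j$ and $e_*$. As $f(1)=1$ and $f(ht_j)=h^\alpha f(t_j)$, we
obtain for all small $h$ that
\begin{equation}\label{Ekey}
h^{2\alpha}\bigl(f(t)-p(t)\bigr)^2
\leq\sum_{i,j=0}^mc_ic_j(1+h^2t_it_j)^\alpha
=\sum_{k\geq m}\binom{\alpha}{k}h^{2k}
\Bigl(\sum_{j=0}^mc_jt_j^k\Bigr)^2=O(h^{2m}).
\end{equation}
The terms of the binomial series with $0\leq k<m$ have cancelled by
\eqref{Elagrange}. Since $\alpha<m$, dividing by $h^{2\alpha}$ and
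letting $h\to0^+$ gives $f(t)=p(t)$, as claimed.

Finally, $p(2x)=2^\alpha p(x)$ on $I$, so $p$ has at most one nonzero
coefficient. From $p(0)=0$ and $p(1)=1$ we conclude that $p(x)=x^k$ for
some $k\in\N$.
\end{proof}

\section{Non-chordal graphs and concluding remarks}

The formulas of Theorem \ref{Tmain} do not hold for all graphs. Bouthat
and Guillot \cite{BG} have shown that the house graph, a $5$-cycle with
one chord, has $CE_H(G)=3/2$, although $r=3$. The proof above shows that
they do hold on a natural part of $\bp_G$. Let $\bq_G(I)\subset\bp_G(I)$
consist of the matrices with entries in $I$ that are sums of matrices in
$\bp_n$, each supported on a clique of $G$.

\begin{theorem}\label{Tall}
Let $G$ be any graph with an edge, and define $r$ as in Theorem
\ref{Tmain}. Let $I$ be $[0,\infty)$ or $\R$, and let $f$ be a power
function of exponent $\alpha$. Then $f[A]\geq0$ for all $A\in\bq_G(I)$ if
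and only if $\alpha\geq r-2$ or $f$ agrees on $I$ with $x^k$ for some
$k\in\N$.
\end{theorem}

\begin{proof}
The bounds \eqref{Esizes} hold in every graph, so Step 1 applies to every
$A\in\bq_G(\R)$. The matrices used in Step 2 lie in $\bq_G(I)$. Indeed,
the first is supported on an edge. The second equals $uu^T+vv^T$, where
$u$ and $v$ list the first and second coordinates of the attached
vectors. These two summands are supported on the cliques $\{0,\dots,m\}$
and $\{1,\dots,m,*\}$, respectively.
\end{proof}

Thus the number $r-2$ is the critical exponent of the cone generated by
the cliques, for every graph. Chordality serves only to identify this
cone with $\bp_G$. Any excess of $CE_H(G)$ over $r-2$, such as that of
the house graph, must come from matrices in $\bp_G$ that admit no
decomposition along cliques.

\end{document}
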